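\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notations}[theorem]{Notations}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\Z{{\mathbb{Z}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\sH{{\mathcal{H}}}
\def\sR{{\mathcal{R}}}
\def\sD{{\mathcal{D}}}
\def\tr{\operatorname{Tr}}
\def\re{\operatorname{Re}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\detn{{\det}_n}

\begin{document}

\title{Higher order spectral shift for arbitrary bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two bounded Hilbert space operators with difference in $S^n$, $n\geq2$, have an integrable spectral shift function of order $n$ on the boundary of the numerical range of the unperturbed operator. Each eigenvalue of the perturbed operator outside this range adds one explicit term to the trace formula. The result extends to nonconvex complete spectral sets whose complements have angles greater than $\pi/n$, and this angle is sharp.
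\end{abstract}

\maketitle

\section{Introduction.}

Let $A$ be a bounded operator on a Hilbert space $\sH$ and let $V$ belong to the Schatten class $S^n$. For every polynomial $f$, the Taylor remainder
\[
\sR_n(f,A,V):=f(A+V)-\sum_{k=0}^{n-1}\frac1{k!}\,\frac{d^k}{dt^k}f(A+tV)\Big|_{t=0}
\]
is of trace class. An integrable function $\eta$ on a set $\Sigma\subset\C$ is a spectral shift function of order $n$ if, for all $f$,
\begin{equation}\label{tf}
\tr\sR_n(f,A,V)=\int_\Sigma f^{(n)}(z)\,\eta(z)\,|dz|.
\end{equation}
The basic problem, which originates with Krein \cite{Kr} and Koplienko \cite{Ko}, is to find the pairs $A$, $A+V$ and the sets $\Sigma$ for which such a function exists. The set is an essential part of the problem. A sufficiently large circle will serve for any pair, whereas in the self-adjoint theory $\Sigma$ is the smallest interval containing both spectra.

We show that for $n\geq2$ a formula with this degree of localization holds for \emph{every} pair: one can take for $\Sigma$ the boundary of the convex hull of the numerical range $W(A)$ and the spectrum $\sigma(A+V)$. We also determine how far from convex the supporting set may be.

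Let us recall what is known. For self-adjoint pairs, \eqref{tf} was proved in \cite{Kr} for $n=1$, in \cite{Ko} for $n=2$, and by Potapov, Skripka and Sukochev \cite{PSS} for $n\geq3$. For two contractions, with $\Sigma$ the unit circle, the corresponding references are \cite{MNP}, \cite{PS2} and \cite{PSSc}; the last of these is our starting point. Formulas for other paths of contractions and for dissipative operators are given in \cite{CPS}. These higher order results are obtained by integrating a derivative along a path that stays in one of the classes just named. For a non-self-adjoint trace class perturbation of a self-adjoint operator, a first order spectral shift was recently constructed in \cite{BFN} as a distribution, assuming finitely many nonreal eigenvalues and polynomial growth of the resolvent.

Our setting is as follows.

\begin{notations}\label{hyp}
\begin{enumerate}
\item\label{hyp1} $X\subset\C$ is a compact set with more than one point and with connected complement $\Omega$. We write $\delta(z):=\dist(z,X)$ and $\|f\|_X:=\max_X|f|$. The space $L^1(\partial X)$ refers to the one-dimensional Hausdorff measure $|dz|$.
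\item\label{hyp2} $X$ is a complete $K$-spectral set for $A$, that is,
\[\big\|[f_{ij}(A)]\big\|\leq K\max_{z\in X}\big\|[f_{ij}(z)]\big\|\]
for all matrices of polynomials. We put $R(z):=(z-A)^{-1}$ and, for $f$ holomorphic near $X$ and a contour surrounding $X$,
\[
\sD_m^Af(x_1,\dots,x_m):=\frac1{2\pi i}\oint f(z)\,R(z)x_1R(z)\cdots x_mR(z)\,dz.
\]
Thus $\frac{d^m}{dt^m}f(A+tV)|_{t=0}=m!\,\sD^A_mf(V,\dots,V)$.
\item\label{hyp3} $V\in S^n$, and $\lambda_j$ are the eigenvalues of $A+V$ in $\Omega$, repeated according to algebraic multiplicity. For each $j$, $a_j$ is a point of $X$ nearest to $\lambda_j$. By $f_a$ we denote the Taylor polynomial of $f$ at $a$ of degree $n-1$.
\end{enumerate}
\end{notations}

Condition \eqref{hyp2} holds with $K=1$ if $A$ is normal and $\sigma(A)\subset X$, or if $A$ is a contraction and $X$ is the closed unit disc. For an arbitrary $A$, it holds with $K=1+\sqrt2$ whenever $X\supset W(A)$, by the Crouzeix--Palencia theorem \cite{CP,CK}. (The preprint \cite{OA} lowers this constant to $2$; we do not need that.)

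\begin{definition}\label{adm}
The set $X$ is \emph{$L$-quasiconvex} if any $\lambda,\mu\in X$ are joined in $X$ by a path of length at most $L|\lambda-\mu|$. For $n\geq2$, it is \emph{$n$-admissible} if it is quasiconvex and there are $\beta\in(\pi/n,\pi]$ and $r_0\in(0,\infty]$ such that every point of $\Omega$ is the vertex of an open sector of aperture $\beta$ and radius $r_0$ contained in $\Omega$.
\end{definition}

Convex sets, segments included, are $n$-admissible for all $n\geq2$, with $L=1$, $\beta=\pi$, $r_0=\infty$. Closures of $C^1$ Jordan domains are also $n$-admissible for all $n\geq2$, and closures of Lipschitz Jordan domains are $n$-admissible for all large $n$.

We prove an estimate for derivatives and a trace formula, the latter being our main result.

\begin{theorem}\label{thm:der}
Assume Notations \ref{hyp} \eqref{hyp1}, \eqref{hyp2} and let $X$ be $L$-quasiconvex. Let $1<p,p_1,\dots,p_m<\infty$ satisfy $\frac1p=\frac1{p_1}+\dots+\frac1{p_m}$. Then, for every $f$ holomorphic near $X$,
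\begin{equation}\label{der}
\|\sD^A_mf(x_1,\dots,x_m)\|_p\leq c\,K^{m+1}\|f^{(m)}\|_X\,\|x_1\|_{p_1}\cdots\|x_m\|_{p_m},
\end{equation}
where $c$ depends only on $L,p_1,\dots,p_m$.
\end{theorem}

\begin{theorem}\label{thm:main}
Assume Notations \ref{hyp}, let $n\geq2$, and let $X$ be $n$-admissible. Then there is $\eta\in L^1(\partial X)$ such that, for every polynomial $f$,
\begin{equation}\label{main}
\tr\sR_n(f,A,V)=\int_{\partial X}f^{(n)}(z)\,\eta(z)\,|dz|+\sum_j\big(f(\lambda_j)-f_{a_j}(\lambda_j)\big),
\end{equation}
and
\begin{equation}\label{mainest}
\|\eta\|_1+\sum_j\delta(\lambda_j)^n\leq c\,K^n\|V\|_n^n .
\end{equation}
The constant $c$ depends only on $n$ and $X$, and only on $n$ if $X$ is convex. Moreover, with $E(t):=(1-t)\exp\big(t+\dots+\frac{t^{n-1}}{n-1}\big)$, we have for $z\in\Omega$
\begin{equation}\label{fact}
\detn\big(I-VR(z)\big)=\exp\Big(-(n-1)!\int_{\partial X}\frac{\eta(\zeta)\,|d\zeta|}{(z-\zeta)^n}\Big)\prod_jE\Big(\frac{\lambda_j-a_j}{z-a_j}\Big).
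\end{equation}
\end{theorem}

The statement announced above is an immediate consequence.

\begin{corollary}\label{cor}
Let $A,B$ be any bounded operators with $B-A\in S^n$, $n\geq2$. Let $X$ be a compact convex set, not a point, that contains $W(A)$ and $\sigma(B)$. Then \eqref{tf} holds with $V=B-A$, $\Sigma=\partial X$ and $\|\eta\|_1\leq c_n\|B-A\|_n^n$.
\end{corollary}

When $X$ is a segment, Corollary \ref{cor} contains the trace formula of \cite{PSS} for bounded operators, and when $X$ is a disc it contains those of \cite{PS2,PSSc}. Even in these two cases it says more, since $B$ need not be self-adjoint or contractive, or satisfy any resolvent bound.

The angle $\pi/n$ in Definition \ref{adm} cannot be lowered.

\begin{theorem}\label{thm:sharp}
Let $n\geq1$ and let $X$ be a closed Jordan polygon. Suppose that, near some point of $\partial X$, the set $\Omega$ coincides with a sector of aperture $\beta\leq\pi/n$ with vertex at that point. Then there are a normal $A$ and a rank one $V$ with $\sigma(A)\cup\sigma(A+V)\subset X$ for which \eqref{tf} fails for every $\eta\in L^1(\partial X)$.
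\end{theorem}

So, for a polygon and $n\geq2$, the conclusion of Theorem \ref{thm:main} holds for all $A$ and $V$ as in Notations \ref{hyp} if and only if all angles of $\Omega$ exceed $\pi/n$. For $n=1$ it fails for every polygon, since a point of a side has $\beta=\pi$.

For a segment and a disc, Theorem \ref{thm:der} goes back to \cite{PS1,PSS,PSSc}. For $X=\overline{W(A)}$, the case $m=1$, $p=2$ is in \cite{CK}. Our proof adapts to the plane the reduction to two-variable symbols of Caspers and Reimann \cite{CR} and the use of imaginary powers in \cite{PS1}. When $X=\overline{W(A)}$, the bound on the eigenvalue sum in \eqref{mainest} is due to Hansmann \cite{Ha}.

The main new step is the passage from Theorem \ref{thm:der} to Theorem \ref{thm:main}. One cannot integrate along $A+tV$, because the spectrum of this operator may leave $X$. We work instead with the logarithm of the regularized determinant, and remove from it the term of order $n$ built from the singular values of $V$ that are smaller than $\delta(z)$. The removed term is controlled by Theorem \ref{thm:der}, applied at $A$ only. What remains has an integrable upper bound, and subharmonicity makes this bound two-sided. Deriving eigenvalue estimates from upper bounds for determinants is a well-established technique (see \cite{BGK,FG}), and we extend $f$ off $X$ in the manner of Dyn'kin \cite{Dy}.

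Section \ref{sec2} contains the proof of Theorem \ref{thm:der}. The determinant is estimated in Section \ref{sec3}, and Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Sections \ref{sec4} and \ref{sec5}. We refer to \cite{GK,Si} for Schatten norms $\|\cdot\|_p$ and regularized determinants. Integrals written without a differential are taken with respect to area. The letters $c,C$ denote positive constants that depend only on the parameters allowed in the theorem being proved.

\section{Proof of the estimate for derivatives.}\label{sec2}

The first lemma reduces both Theorem \ref{thm:der} and Theorem \ref{thm:main} to normal operators.

\begin{lemma}\label{normal}
Assume Notations \ref{hyp} \eqref{hyp1}, \eqref{hyp2}. Then $\sigma(A)\subset X$, and there are a normal operator $N$ with $\sigma(N)\subset X$ and operators $J,J'$ with $\|J\|\|J'\|\leq K$ such that, for $V\in S^n$ and $z\in\Omega$,
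\begin{align*}
\sD^A_mf(x_1,\dots,x_m)&=J'\,\sD^N_mf(Jx_1J',\dots,Jx_mJ')\,J,\\
\detn\big(I-VR(z)\big)&=\detn\big(I-JVJ'(z-N)^{-1}\big).
\end{align*}
\end{lemma}

\begin{proof}
The inclusion holds because $X$ is polynomially convex. By the extension and factorization theorems for completely bounded maps \cite[Theorems 8.2 and 8.4]{Pa}, $f(A)=J'\pi(f)J$ for all polynomials $f$, where $\pi$ is a unital $*$-representation of $C(X)$ and $\|J\|\|J'\|\leq K$. Put $N=\pi(z)$. Then $R(z)=J'(z-N)^{-1}J$ for large $z$, and hence throughout $\Omega$. Both identities follow, the second one from $\detn(I-xy)=\detn(I-yx)$.
\end{proof}

Let $N$ be normal with finite spectrum in $X$ and spectral projections $P_\lambda$. For a function $\phi$ on $X^{l+1}$, consider the multiple operator integral
\[
T_\phi(x_1,\dots,x_l):=\sum_{\mu_0,\dots,\mu_l\in\sigma(N)}\phi(\mu_0,\dots,\mu_l)\,P_{\mu_0}x_1P_{\mu_1}\cdots x_lP_{\mu_l}.
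\]
Then $\sD^N_mf=T_{f^{[m]}}$, where $f^{[m]}$ is the divided difference of order $m$. For $\phi$ on $X^2$, let $[\phi]$ be the least constant such that $|\phi|\leq[\phi]$ and
\[
|\phi(\lambda,\mu)-\phi(\lambda',\mu')|\leq[\phi]\,\frac{|\lambda-\lambda'|+|\mu-\mu'|}{|\lambda-\mu|}
\]
whenever $\lambda\neq\mu$ and the last fraction is at most $\frac12$.

\begin{lemma}\label{linear}
For $1<p<\infty$ we have $\|T_\phi(x)\|_p\leq c_p[\phi]\,\|x\|_p$.
\end{lemma}

\begin{proof}
Fix a smooth radial $\psi$, supported in $\frac12\leq|z|\leq2$, with $\sum_j\psi(2^{-j}z)=1$ for $z\neq0$. We use the following case of \cite[Theorem A$'$]{CGPT}. If $\epsilon>0$ and $1<r<\infty$, then the norm of the Schur multiplier with symbol $M$ on $S^r(L^2(\C))$ is at most $C_{r,\epsilon}$ times the supremum, over $j\in\Z$ and $y\in\C$, of the $L^2$-Sobolev norms of order $1+\epsilon$ of
\[\psi(\cdot-y)M(2^j\,\cdot\,,2^jy)\quad\text{and}\quad\psi(\cdot-y)M(2^jy,2^j\,\cdot\,).\]

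Let $[\phi]=1$. The function $\phi(\lambda,\mu)\psi(2^{-j}(\lambda-\mu))$ is bounded by $C$ and is $C2^{-j}$-Lipschitz on $X^2$. Extend it to a function $M_j$ on $\C^2$ with the same properties, supported where $2^{j-2}\leq|\lambda-\mu|\leq2^{j+2}$. Put $M=\sum_jM_j$. For $k\geq5$, let $M^{(k)}$ be obtained by mollifying each $M_j$ at the scale $2^{j-k}$. The symbol $M^{(5)}$ satisfies the hypothesis of the quoted theorem, and
\[
|\lambda-\mu|^l\,\big|\nabla^l(M^{(k+1)}-M^{(k)})\big|\leq C2^{k(l-1)},\qquad l=0,1,2.
\]
So $M^{(k+1)}-M^{(k)}$ has multiplier norm at most $C2^{-k}$ on $S^2$, and at most $C_{r,\epsilon}2^{k\epsilon}$ on $S^r$ if $\epsilon<1$. For $p\neq2$, choose $r$ so that $p$ lies strictly between $2$ and $r$, and then choose $\epsilon$ small. By interpolation, the norms on $S^p$ decay geometrically. Hence $M$ is a bounded multiplier of $S^p$.

Off the diagonal, $M$ is continuous and agrees with $\phi$ on $X^2$. Let $x$ have finite rank and satisfy $P_\lambda xP_\lambda=0$ for all $\lambda$; we may assume that $\dim\sH<\infty$. Embed each $P_\lambda\sH$ in $L^2$ of a small disc about $\lambda$, apply the multiplier $M$, compress to $\sH$, and let the discs shrink. This gives $\|T_\phi(x)\|_p\leq c_p\|x\|_p$. Finally, $T_\phi$ is contractive on block diagonal operators, and $x\mapsto\sum P_\lambda xP_\lambda$ is a contraction.
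\end{proof}

Fix a polynomial $f$ with $\|f^{(m)}\|_X\leq1$. For a tuple $\mathbf k=(k_0,\dots,k_l)$ of positive integers with sum $m+1$, let $\phi_{\mathbf k}(\mu_0,\dots,\mu_l)$ be the value of $f^{[m]}$ at the nodes $\mu_i$, each repeated $k_i$ times. We shall bound $T_{\phi_{\mathbf k}}$ by induction on $l$. The next lemma provides the base.

\begin{lemma}\label{twopoint}
If $X$ is $L$-quasiconvex and $l=1$, then $[\phi_{\mathbf k}]\leq C$.
\end{lemma}

\begin{proof}
On the diagonal, $\phi_{\mathbf k}=f^{(m)}/m!$. For $\lambda\neq\mu$, the Hermite--Genocchi formula gives
\[
\phi_{\mathbf k}(\lambda,\mu)=\int_\lambda^\mu\frac{(\mu-\zeta)^{k_0-1}(\zeta-\lambda)^{k_1-1}}{(k_0-1)!\,(k_1-1)!\,(\mu-\lambda)^m}\,f^{(m)}(\zeta)\,d\zeta
\]
along any path. Take a path in $X$ of length at most $L|\lambda-\mu|$. On it the kernel is $O(|\lambda-\mu|^{-1})$, and its gradient in $(\lambda,\mu)$ is $O(|\lambda-\mu|^{-2})$. For $\phi_{\mathbf k}(\lambda',\mu')$ use the same path, prolonged by paths in $X$ of total length at most $L(|\lambda-\lambda'|+|\mu-\mu'|)$. Both required bounds follow.
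\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:der}]
By Runge's theorem and Lemma \ref{normal}, we may assume that $f$ is a polynomial and $A=N$ is normal. Since $\sD^N_mf$ is then a polynomial expression in $N$, we may also assume that $\sigma(N)$ is finite. We claim that $T_{\phi_{\mathbf k}}$ is bounded on $S^{p_1}\times\dots\times S^{p_l}$ for all $1\leq l\leq m$ and all finite exponents with $\sum1/p_i<1$. The case $l=m$ is \eqref{der}, and the case $l=1$ follows from Lemmas \ref{linear} and \ref{twopoint}.

Let $l\geq2$. Call the first three variables $a,b,c$, and let $*$ stand for any further variables. If $a\neq b$ and $t=\frac{c-b}{a-b}$, then
\[
f^{[m]}(a,b,*)=(1-t)f^{[m]}(a,c,*)+tf^{[m]}(b,c,*).
\]
Repeat this until either $a$ or $b$ has disappeared. Then $\phi_{\mathbf k}(a,b,c,*)$ becomes a finite sum of terms
\[
P(t)\,\phi'(a,c,*)\qquad\text{and}\qquad tP(t)\,\phi'(b,c,*),
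\]
where the $P$ are universal polynomials and the $\phi'$ are symbols $\phi_{\mathbf k'}$ in $l$ variables. If $c\neq b$, the same holds with $a$ and $c$ interchanged and with $t'=\frac{a-b}{c-b}$ in place of $t$.

For $\theta\in C_c^\infty(\C)$, we agree that $\theta(\xi/\zeta)=0$ when $\zeta=0$. Choose $\chi\in C_c^\infty(\C)$ with $\chi(t)+\chi(1/t)=1$ for $t\neq0$. Then
\[1=\chi(t)+\chi(t')+\mathbf 1_{\{a=b\}}\mathbf 1_{\{b=c\}}.\]
Multiply $\phi_{\mathbf k}$ by this identity and insert the two expansions into the first two terms. In the third term $\phi_{\mathbf k}$ already has the form $\phi'(a,c,*)$.

Put $\omega_{s,k}(\xi)=|\xi|^{is}(\xi/|\xi|)^k$ and $\omega_{s,k}(0)=0$. If $\theta\in C_c^\infty(\C)$ and $\theta(0)=0$, then $\theta(e^{x+iy})$ is a Schwartz function on the cylinder. Fourier inversion gives
\begin{equation}\label{mellin}
\theta(\xi/\zeta)=\sum_{k\in\Z}\int_\R\hat\theta(s,k)\,\omega_{s,k}(\xi)\,\omega_{-s,-k}(\zeta)\,ds,\qquad\xi,\zeta\in\C,
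\end{equation}
with rapidly decreasing $\hat\theta$. This applies directly to the coefficients $tP(t)\chi(t)$. For $\theta=P\chi$ we first write
\[\theta(t)=t\theta(t)+\theta_1(1-t),\qquad\theta_1(\xi)=\xi\,\theta(1-\xi),\qquad 1-t=\frac{a-c}{a-b},\]
and apply \eqref{mellin} to each summand. The terms with $t'$ are treated in the same way. Thus $\phi_{\mathbf k}$ is a superposition, with rapidly decreasing coefficients, of products of $\psi_1(a,b)\psi_2(b,c)$ with one of
\[
\psi_3(a,c)\,\phi'(a,c,*),\qquad\phi'(b,c,*),\qquad\phi'(a,b,*).
\]
Each $\psi_i(\lambda,\mu)$ is $1$, $\mathbf 1_{\{\lambda=\mu\}}$ or $\omega_{s,k}(\lambda-\mu)$, so $[\psi_i]\leq C(1+|s|+|k|)$. With $y_i=T_{\psi_i}(x_i)$, the corresponding operators are
\[
T_{\phi'}\big(T_{\psi_3}(y_1y_2),x_3,\dots\big),\qquad y_1T_{\phi'}(y_2,x_3,\dots),\qquad T_{\phi'}(y_1,y_2x_3,x_4,\dots),
\]
where the last one means $T_{\phi'}(y_1)y_2$ if $l=2$. Lemma \ref{linear}, H\"older's inequality and the induction hypothesis now give the claim.
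\end{proof}

\section{Proof of the estimate for the determinant.}\label{sec3}

In this section $n\geq2$, the set $X$ is $n$-admissible, $A$ is normal with $\sigma(A)\subset X$, and $V\in S^n$. The function
\[D(z):=\detn\big(I-VR(z)\big)\]
is holomorphic in $\Omega$, and its zeros, with multiplicities, are the $\lambda_j$. For large $z$,
\begin{equation}\label{logD}
\log D(z)=-\sum_{k\geq n}\frac1k\tr\big(VR(z)\big)^k .
\end{equation}
Our goal is Theorem \ref{thm:det}. When $r_0=\infty$, all constants below depend only on $n,L,\beta$.

We begin with two geometric lemmas. Fix a decomposition of $\Omega$ into dyadic Whitney squares $Q$ of side $\ell(Q)$, with $\diam Q\leq\dist(Q,X)\leq4\diam Q$ \cite[Chapter VI]{St}. By a \emph{weight} we mean a function $w\geq0$ on $\Omega$ such that $\int_Qw\leq\ell(Q)^n$ for every $Q$. A constant multiple of $\delta^{n-2}$ is a weight. We write $\Gamma(z,e,\gamma,r)$ for the open sector with vertex $z$, unit bisecting direction $e$, aperture $\gamma$ and radius $r$.

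\begin{lemma}\label{weight}
The set $\partial X$ has finite length. If $w$ is a weight, $\lambda\in X$, $r>0$ and $s>1$, then
\begin{equation}\label{weightest}
\int_{\{\delta(z)\leq4r,\ |z-\lambda|\geq r\}}\frac{w(z)}{|z-\lambda|^s}\leq C_s\,r^{n-s}.
\end{equation}
\end{lemma}

\begin{proof}
By passing to a limit, we find for each $\zeta\in\partial X$ a sector $\Gamma(\zeta,e,\beta,r_0)\subset\Omega$. After halving the aperture, we may take $e$ from a finite set depending only on $\beta$. Boundary points with the same $e$ and with mutual distances less than $r_0$ avoid each other's sectors, so they lie on a Lipschitz graph. Thus finitely many such graphs cover $\partial X$.

It follows that, for $t\geq r$ and $\ell\leq4r$, at most $Ct/\ell$ Whitney squares of side $\ell$ meet a disc of radius $t$. So the integral of $w$ over $\{\delta\leq4r,\ |z-\lambda|\leq t\}$ is at most $Cr^{n-1}t$. Summation over $t=2^kr$ gives \eqref{weightest}.
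\end{proof}

The inequality $\beta>\pi/n$ is used only in the next lemma. For convex $X$ one could simply take $\rho=\delta^n$.

\begin{lemma}\label{barrier}
There is a continuous function $\rho$ on $\Omega$ such that $c\delta^n\leq\rho\leq C\delta^n$ and $\Delta\rho\geq c\delta^{n-2}$ in the sense of distributions.
\end{lemma}

\begin{proof}
Fix $\gamma\in(\pi/n,\beta)$ and put $\alpha=\pi/\gamma<n$ and $\kappa=\frac14\sin\frac{\beta-\gamma}2$. Given $y\in\Omega$, choose $\Gamma(y,e,\beta,r_0)\subset\Omega$ and set
\[y'=y-\kappa\delta(y)e,\qquad\Gamma_y=\Gamma(y',e,\gamma,r_0/2).\]
We claim that
\begin{equation}\label{cone}
\delta(z)\geq2\kappa|z-y'|,\qquad z\in\Gamma_y.
\end{equation}
If $|z-y'|\leq\delta(y)/2$, then $\delta(z)\geq\delta(y)/4$, which suffices. Otherwise the point $z+y-y'$ is within $2\kappa|z-y'|$ of $z$, and the open disc of radius $4\kappa|z-y'|$ about it lies in $\Gamma(y,e,\beta,r_0)$. This proves \eqref{cone}.

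Let $h(z)=\re\big((z-y')/e\big)^\alpha$. Put $\rho_y=h^{n/\alpha}$ on $\Gamma_y$ and $\rho_y=0$ elsewhere. By \eqref{cone}, the circular part of $\partial\Gamma_y$ does not meet $U=\{0<\delta<\kappa r_0\}$, so $\rho_y$ is subharmonic in $U$. On $\Gamma_y$ we have $\rho_y\leq C\delta^n$, $|\nabla\rho_y|\leq C\delta^{n-1}$ and
\[
\Delta\rho_y=n(n-\alpha)\,|z-y'|^{2\alpha-2}h^{-2}\rho_y\geq n(n-\alpha)|z-y'|^{-2}\rho_y\geq c\,\delta^{-2}\rho_y .
\]
The distributional inequality $\Delta\rho\geq c\delta^{-2}\rho$ is preserved by maxima and by locally bounded increasing limits. It therefore holds in $U$ for the continuous function $\rho'=\sup_y\rho_y$. Since $\rho_y(y)=(\kappa\delta(y))^n$ for $y\in U$, this function is comparable to $\delta^n$ there. If $r_0=\infty$, we are done.

If $r_0<\infty$, let $\Phi$ map $\Omega$ conformally onto $\{|z|>1\}$ with $\Phi(\infty)=\infty$. Choose $s>1$ close to $1$ and then $b$ large, so that $\rho''=b(|\Phi|^n-s)_+$ is positive where $\delta\geq\kappa r_0/2$ and exceeds $\rho'$ on that part of $U$. The function $\rho''$ vanishes near $X$ and is comparable to $\delta^n$ where $\delta\geq\kappa r_0/2$. It satisfies $\Delta\rho''\geq c\delta^{-2}\rho''$, because $\Delta|\Phi|^n=n^2|\Phi|^{n-2}|\Phi'|^2$. Take $\rho=\max(\rho',\rho'')$ in $U$ and $\rho=\rho''$ elsewhere.
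\end{proof}

We now split $V$ according to the size of its singular values. Put
\[
q=n-\frac12,\qquad p=n+\frac1{2n-3},\qquad\text{so that}\qquad\frac1q+\frac{n-1}p=1,\quad p\leq n+1.
\]
For $j\in\Z$, let
\[
V_j:=V\,\mathbf 1_{[0,2^j]}(|V|),\qquad e_j:=2^{j(n-p)}\|V_j\|_p^p+2^{j(n-q)}\|V-V_{j-1}\|_q^q .
\]
Since $q<n<p$, summing two geometric series for each singular value gives
\begin{equation}\label{sume}
\sum_je_j\leq C\|V\|_n^n .
\end{equation}
Define
\begin{align}
\tau_j(z)&:=\mathbf 1_{\{\delta(z)\geq2^{j+1}\}}\Big(\tr\big(V_jR(z)\big)^n-\tr\big(V_{j-1}R(z)\big)^n\Big),\nonumber\\
v(z)&:=\log|D(z)|+\frac1n\sum_j\re\tau_j(z).\label{defv}
\end{align}
The series converges locally uniformly in $\Omega$. On $\Omega_j:=\{2^{j+1}\leq\delta<2^{j+2}\}$, the sum $\sum_i\tau_i$ equals $\tr(V_jR(z))^n$. In particular, \eqref{logD} shows that $v(z)=O(|z|^{-n-1})$ at infinity.

\begin{definition}\label{test}
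A function $G\in C^\infty(\C)$ is a \emph{test function} if $|\Delta G|$ is a weight with compact support in $\Omega$, and for each $\lambda\in X$ there is a harmonic polynomial $G_\lambda$ with $|G(z)-G_\lambda(z)|\leq|z-\lambda|^n$ on $\C$.
\end{definition}

\begin{lemma}\label{critical}
If $G$ is a test function, then $\big|\int(\re\tau_j)\,\Delta G\big|\leq Ce_j$ for all $j$.
\end{lemma}

\begin{proof}
As $\overline G$ is also a test function, it suffices to bound $\int\tau_j\Delta G$. Put $r=2^{j+1}$ and
\[
h(\lambda)=\int_{\{\delta\geq r\}}\frac{\Delta G(z)}{z-\lambda},\qquad\text{so that}\qquad h^{(n-1)}(\lambda)=(n-1)!\int_{\{\delta\geq r\}}\frac{\Delta G(z)}{(z-\lambda)^n}.
\]
The function $h$ is holomorphic near $X$. We first show that $\|h^{(n-1)}\|_X\leq C$.

Fix $\lambda\in X$ and a large $M$. Let $\chi$ be a standard smooth cutoff, equal to $1$ for $r\leq|z-\lambda|\leq M$ and supported where $r/2\leq|z-\lambda|\leq2M$. By \eqref{weightest}, the last integral differs by at most $C$ from
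\[
\int\frac{\chi\,\Delta G}{(z-\lambda)^n}=\int(G-G_\lambda)\,\Delta\frac{\chi}{(z-\lambda)^n}.
\]
The integrand on the right is supported in the two annuli where $\chi$ varies, and there it is $O(|z-\lambda|^{-2})$. So the integral is bounded, as required.

On $\{\delta\geq r\}$, the function $\tau_j$ is a sum of $n$ terms $\tr(x_0Rx_1R\cdots x_{n-1}R)$, where $x_0=V_j-V_{j-1}$ and $x_1,\dots,x_{n-1}\in\{V_{j-1},V_j\}$. The integral of such a term against $\Delta G$ over this set is $\tr\big(x_0\,\sD^A_{n-1}h(x_1,\dots,x_{n-1})\big)$. By Theorem \ref{thm:der}, its modulus is at most
\[
C\|V_j-V_{j-1}\|_q\|V_j\|_p^{n-1}\leq C\big(2^{j(q-n)}e_j\big)^{1/q}\big(2^{j(p-n)}e_j\big)^{(n-1)/p}=Ce_j.\qedhere
\]
\end{proof}

The next two lemmas bound $v$ from above.

\begin{lemma}\label{detineq}
Let $Y_0\in S^n$ with $\|Y_0\|\leq\frac12$, and let $Y_1$ have finite rank. Then
\[
\log|\detn(I-Y_0-Y_1)|+\tfrac1n\re\tr Y_0^n\leq C\big(\|Y_0\|_p^p+\|Y_1\|_q^q\big).
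\]
\end{lemma}

\begin{proof}
Put $Z=(I-Y_0)^{-1}Y_1$. Multiplicativity of the determinant gives
\begin{gather*}
\detn(I-Y_0-Y_1)=\detn(I-Y_0)\,\detn(I-Z)\,e^{\xi},\\
\xi=\sum_{k=1}^{n-1}\frac1k\tr\big((Y_0+Y_1)^k-Y_0^k-Z^k\big),
\end{gather*}
first for $Y_0\in S^1$ and then, by continuity, for $Y_0\in S^n$. The power series of the logarithm shows that
\[\big|\log\detn(I-Y_0)+\tfrac1n\tr Y_0^n\big|\leq C\|Y_0\|_{n+1}^{n+1}\leq C\|Y_0\|_p^p.\]
Since $n-1\leq q\leq n$, we have $\log|E(t)|\leq C|t|^q$ on $\C$. Weyl's inequality then gives $\log|\detn(I-Z)|\leq C\|Y_1\|_q^q$.

It remains to estimate $\xi$. If $Y_0,Y_1$ are replaced by $tY_0,tY_1$, all three determinants are $1+O(t^n)$. So the terms of degree less than $n$ in the expansion of $\xi$ cancel. What is left is the sum of the terms
\[
-\frac1k\tr\big(Y_0^{m_1}Y_1\cdots Y_0^{m_k}Y_1\big),\qquad1\leq k<n,\quad m:=m_1+\dots+m_k\geq n-k.
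\]
Define $p_k$ by $k/q+(n-k)/p_k=1$; then $p\leq p_k<\infty$. By the inequalities of H\"older and Young, the modulus of such a term is at most
\[
2^{n-k-m}\|Y_1\|_q^k\,\|Y_0\|_{p_k}^{n-k}\leq2^{n-k-m}\big(\|Y_1\|_q^q+\|Y_0\|_p^p\big).
\]
The number of terms with a given $m$ grows polynomially, so these bounds can be summed.
\end{proof}

\begin{lemma}\label{upper}
For every weight $w$ we have $\int_\Omega v_+\,w\leq C\|V\|_n^n$.
\end{lemma}

\begin{proof}
Let $R^{1/2}$ be a square root of the normal operator $R=R(z)$ given by the Borel calculus. For $s>1$ and $x\in S^s$, the H\"older and Lieb--Thirring trace inequalities give
\[
\|R^{1/2}xR^{1/2}\|_s^s\leq\big\||R|^{\frac12}|x^*|^{\frac12}\big\|_{2s}^s\,\big\||x|^{\frac12}|R|^{\frac12}\big\|_{2s}^s\leq\tfrac12\tr\big(|R|^s(|x^*|^s+|x|^s)\big).
\]
Hence, by the spectral theorem and \eqref{weightest},
\[
\int_{\Omega_j}\|R^{1/2}xR^{1/2}\|_s^s\,w\leq C_s2^{j(n-s)}\|x\|_s^s .
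\]
On $\Omega_j$, apply Lemma \ref{detineq} with $Y_0=R^{1/2}V_jR^{1/2}$ and $Y_1=R^{1/2}(V-V_j)R^{1/2}$. Its left hand side is exactly $v$. We obtain $\int_{\Omega_j}v_+w\leq Ce_j$, and \eqref{sume} completes the proof.
\end{proof}

\begin{theorem}\label{thm:det}
Under the assumptions of this section,
\[
\sum_j\delta(\lambda_j)^n+\int_\Omega|v|\,\delta^{n-2}\leq C\|V\|_n^n .
\]
\end{theorem}

\begin{proof}
Take $\rho$ from Lemma \ref{barrier}. Extend $(\rho-\epsilon^n)_+$ by zero to $\C$, and mollify it at a scale that is a small multiple of $\epsilon$. The result $\rho_\epsilon$ is smooth and subharmonic, vanishes near $X$, and satisfies $0\leq\rho_\epsilon\leq C\delta^n$. Moreover,
\begin{equation}\label{rhoeps}
\rho_\epsilon\geq c\delta^n\quad\text{and}\quad\Delta\rho_\epsilon\geq c\delta^{n-2}\qquad\text{where }\delta\geq C\epsilon.
\end{equation}
Integrating $\Delta\rho_\epsilon\geq0$ against a bump function supported in $2Q$, we get $\int_Q\Delta\rho_\epsilon\leq C\ell(Q)^n$.

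Let $\chi\geq0$ be smooth, equal to $1$ for $|z|\leq1$ and to $0$ for $|z|\geq2$. For large $M$, put $G(z)=\chi(z/M)\rho_\epsilon(z)$. Caccioppoli's inequality for nonnegative subharmonic functions gives $\int_{|z|\leq2M}|\nabla\rho_\epsilon|\leq CM^{n+1}$, and so $\int|\Delta G|\leq CM^n$. The Whitney squares that meet $\{|z|\geq M\}$ have side at least $cM$. Therefore $G/C$ is a test function, with $G_\lambda=0$.

Since $G$ has compact support in $\Omega$, we have $2\pi\sum_jG(\lambda_j)=\int\log|D|\,\Delta G$. By \eqref{defv}, Lemma \ref{critical} and \eqref{sume},
\[
2\pi\sum_jG(\lambda_j)\leq\int v\,\Delta G+C\|V\|_n^n .
\]
The part of this integral over $\{|z|\geq M\}$ is $O(1/M)$, by the decay of $v$. On the rest, $\Delta G=\Delta\rho_\epsilon\geq0$. Letting $M\to\infty$ and using Lemma \ref{upper}, we get
\[
2\pi\sum_j\rho_\epsilon(\lambda_j)+\int v_-\,\Delta\rho_\epsilon\leq\int v_+\,\Delta\rho_\epsilon+C\|V\|_n^n\leq C\|V\|_n^n .
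\]
Now use \eqref{rhoeps} and let $\epsilon\to0$. The integral of $v_+\delta^{n-2}$ is covered by Lemma \ref{upper}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec4}

Absolute continuity will come from the following form of the F. and M. Riesz theorem.

\begin{lemma}\label{riesz}
If $X$ is $n$-admissible, then every finite complex measure on $\partial X$ that annihilates the polynomials is absolutely continuous with respect to $|dz|$.
\end{lemma}

\begin{proof}
Since $\Omega$ is connected, Bishop's theorem \cite{Bi} says that such a measure is a sum of measures, each absolutely continuous with respect to the harmonic measure of a component of the interior of $X$. These components are simply connected, and their boundaries have finite length by Lemma \ref{weight}. The harmonic measure of such a domain is absolutely continuous with respect to length \cite[Chapters 6 and 10]{Po}.
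\end{proof}

We also need an almost holomorphic extension of $f|_X$. Let $\{\varphi_Q\}$ be a Whitney partition of unity, with $\varphi_Q$ supported in $\frac98Q$. Fix $a\in\partial X$. Let $a_Q\in\partial X$ be a point nearest to $Q$ if $\ell(Q)\leq\diam X$, and let $a_Q=a$ otherwise. For a polynomial $f$ and $\epsilon>0$, put $F=f$ on $X$ and
\[
F=\sum_Q\varphi_QP_Q\ \text{ on }\Omega,\qquad P_Q=\begin{cases}f_{a_Q},&\ell(Q)\geq\epsilon,\\ f,&\ell(Q)<\epsilon.\end{cases}
\]
Then $F$ is smooth, $F=f$ near $X$, and $F=f_a$ near infinity.

\begin{lemma}\label{ext}
If $\|f^{(n)}\|_X\leq1$ and $\epsilon$ is sufficiently small, depending on $f$, then $F/C$ is a test function and
\begin{equation}\label{Fest}
|F(z)-f_\lambda(z)|\leq C|z-\lambda|^n,\qquad z\in\C,\ \lambda\in X.
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda,\mu\in X$, integration along a short path in $X$ gives
\[
|f_\mu(z)-f_\lambda(z)|=\Big|\int_\lambda^\mu\frac{(z-\zeta)^{n-1}}{(n-1)!}f^{(n)}(\zeta)\,d\zeta\Big|\leq C\big(|z-\lambda|+|z-\mu|\big)^n .
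\]
With $\mu=z$ this is \eqref{Fest} for $z\in X$. If $\epsilon$ is small, then $|f^{(n)}|\leq2$ where $\delta\leq C\epsilon$, so $|f-f_{a_Q}|\leq C\ell(Q)^n$ on $2Q$ whenever $\ell(Q)<\epsilon$. For $z\in2Q$ we have $|z-a_Q|\leq C\ell(Q)\leq C|z-\lambda|$. Hence $|P_Q-f_\lambda|\leq C|z-\lambda|^n$ on $2Q$ for every $Q$, which proves \eqref{Fest}.

Finally, take $\lambda$ nearest to $z\in\Omega$ and write $\Delta F=\sum_Q\Delta\big(\varphi_Q(P_Q-f_\lambda)\big)$. Cauchy's estimates give $|\Delta F(z)|\leq C\delta(z)^{n-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Step 1: a formula for the trace.}
On a large circle, the resolvent expansion and \eqref{logD} give
\begin{equation}\label{contour}
\tr\sR_n(f,A,V)=\frac1{2\pi i}\oint f\sum_{k\geq n}\tr\big(R(VR)^k\big)\,dz=\frac1{2\pi i}\oint f\,\frac{D'}D\,dz .
\end{equation}
So both the trace and the $\lambda_j$ are determined by $D$. By Lemma \ref{normal}, we may assume that $A$ is normal, at the cost of the factor $K^n$ in \eqref{mainest}.

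Let $\|f^{(n)}\|_X\leq1$, take $F$ from Lemma \ref{ext}, and put $H=f-F$. This function vanishes near $X$ and equals the polynomial $f-f_a$ near infinity. Apply Green's formula to $H$ and $\log|D|$ in a large disc. Near its boundary, $\log|D|=\frac12(g+\bar g)$ with $g=\log D$ holomorphic. The boundary integral of $H\partial_r\bar g-\bar g\,\partial_rH$ is $i\oint d(H\bar g)=0$, and that of $H\partial_rg-g\,\partial_rH$ is $-2i\oint H\,dg$. Since $\sR_n(f_a,A,V)=0$, formula \eqref{contour} yields
\[
\tr\sR_n(f,A,V)=\sum_jH(\lambda_j)+\frac1{2\pi}\int\log|D|\,\Delta F .
\]
The expression
\[
\Lambda(f^{(n)}):=\tr\sR_n(f,A,V)-\sum_j\big(f(\lambda_j)-f_{a_j}(\lambda_j)\big)
\]
depends only on $f^{(n)}$, and the series converges absolutely by Theorem \ref{thm:det}. Using \eqref{defv}, we arrive at
\begin{equation}\label{Lambda}
\Lambda(f^{(n)})=\sum_j(f_{a_j}-F)(\lambda_j)+\frac1{2\pi}\int v\,\Delta F-\frac1{2\pi n}\sum_{k\in\Z}\int(\re\tau_k)\,\Delta F .
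\end{equation}
By Lemmas \ref{ext} and \ref{critical}, Theorem \ref{thm:det} and \eqref{sume}, we have $|\Lambda(f^{(n)})|\leq C\|V\|_n^n$. The maximum principle and the Hahn--Banach theorem provide a measure $\nu$ on $\partial X$ that represents $\Lambda$ and satisfies $\|\nu\|\leq C\|V\|_n^n$.

{\it Step 2: absolute continuity.}
Normalize $f$ by $f_a=0$. Given $r>0$, take $\epsilon$ much smaller than $r$. Let $\Lambda_r(f^{(n)})$ be the part of \eqref{Lambda} that consists of the terms with $\delta(\lambda_j)\geq r$, the integral of $v\Delta F$ over $\{\delta\geq r\}$, and the terms with $2^{k+1}\geq r$. It involves $F$ only near $\{\delta\geq r\}$. It is therefore independent of $\epsilon$, and it is a fixed finite linear combination of the numbers
\[
f^{(l)}(a_Q)=\int_a^{a_Q}\frac{(a_Q-\zeta)^{n-1-l}}{(n-1-l)!}\,f^{(n)}(\zeta)\,d\zeta,\qquad0\leq l<n.
\]
Since $X$ and $\Omega$ are connected, $\partial X$ is a continuum. It has finite length, so these integrals can be taken along rectifiable arcs in $\partial X$. Thus $\Lambda_r$ is represented by an absolutely continuous measure $\nu_r$.

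On the other hand, the norm of $\Lambda-\Lambda_r$ is at most
\[
C\Big(\sum_{\delta(\lambda_j)<r}\delta(\lambda_j)^n+\int_{\{0<\delta<r\}}|v|\,\delta^{n-2}+\sum_{2^{k+1}<r}e_k\Big),
\]
which tends to $0$ with $r$. Represent $\Lambda-\Lambda_r$ by a measure $\nu_r'$ on $\partial X$ of the same norm. Then $\nu-\nu_r-\nu_r'$ annihilates the polynomials. By Lemma \ref{riesz}, the measures $\nu$ and $\nu_r'$ have the same singular part. Letting $r\to0$, we conclude that $d\nu=\eta\,|dz|$ with $\eta\in L^1(\partial X)$. This proves \eqref{main} and \eqref{mainest}.

{\it Step 3: the factorization.}
For large $z$, apply \eqref{main} to the partial sums of the power series of $f(\zeta)=\log(1-\zeta/z)$ and pass to the limit. By \eqref{contour}, integration by parts and Cauchy's formula, the left hand side becomes $\log D(z)$. On the right hand side,
\[
f^{(n)}(\zeta)=-\frac{(n-1)!}{(z-\zeta)^n},\qquad f(\lambda_j)-f_{a_j}(\lambda_j)=\log E\Big(\frac{\lambda_j-a_j}{z-a_j}\Big).
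\]
This gives \eqref{fact} for large $z$, and both sides of \eqref{fact} are holomorphic in $\Omega$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec5}

We may assume that $\Omega$ coincides with $\{|\arg z|<\beta/2\}$ near $0$. Put $\alpha=\pi/\beta\geq n$. Let $\Phi$ map $\Omega$ conformally onto $\{|z|>1\}$, with $\Phi(\infty)=\infty$ and $\Phi(0)=1$. By the reflection principle,
\[\Phi(x)-1\sim bx^\alpha\quad\text{as }x\downarrow0,\qquad b\neq0.\]
Since $\re\frac1{\Phi-1}>-\frac12$, the function $\Theta=\exp\big(-\frac1{\Phi-1}\big)$ is bounded and zero-free in $\Omega$, and $\Theta(\infty)=1$. Cauchy's formula gives a bounded function $g$ on $\partial X$ such that
\[
1-\Theta(z)=\int_{\partial X}\frac{g(\zeta)\,|d\zeta|}{z-\zeta},\qquad z\in\Omega .
\]

Let $A$ be multiplication by $\zeta$ on $L^2(\partial X)$ and let $V=\langle\,\cdot\,,1\rangle g$. Then $\det(I-VR(z))=\Theta(z)$. Hence $\sigma(A+V)\subset X$, and the branch of the logarithm that vanishes at infinity is
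\[
\log\detn\big(I-VR(z)\big)=-\frac1{\Phi(z)-1}+\sum_{k=1}^{n-1}\frac{(1-\Theta(z))^k}k .
\]
At $z=x\downarrow0$, its modulus is asymptotic to $x^{-\alpha}/|b|$.

Suppose that \eqref{tf} holds with some $\eta\in L^1(\partial X)$. Formula \eqref{contour} and Step 3 of Section \ref{sec4} apply for every $n\geq1$, and they show that the same logarithm equals
\[-(n-1)!\int_{\partial X}\frac{\eta(\zeta)\,|d\zeta|}{(z-\zeta)^n}.\]
For small $x>0$ we have $|x-\zeta|\geq cx$ on $\partial X$. By dominated convergence, this integral is $o(x^{-n})$ at $z=x\downarrow0$. This contradicts $\alpha\geq n$. \qed

\end{document}
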